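\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\intr{\int_{\R^N}}

\begin{document}

\title[A modified Schr\"odinger equation in periodic media]
{Existence of standing waves for a modified nonlinear Schr\"odinger equation in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$-\D u+V(x)u-\tfrac12 u\D u^2=|u|^{p-1}u,\qquad x\in\R^N,\ N\geq2,$$
with $1<p<3$ and $V$ periodic. Suppose that $V$ has the symmetries of a square, hexagonal or cubic lattice or, more generally, of an irreducible affine reflection group. We obtain at least $N+1$ positive solutions whenever the spectrum of $-\D+V$ is positive. No smallness, smoothness or Pohozaev-type condition is imposed, and no frequency is left out. We also show that, for every such $p$, ground states may fail to exist. The existence result follows from a theorem of Berestycki--Lions type for periodic equations with analytic nonlinearity.
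\end{abstract}

\section{Introduction}

Our starting point is the quasilinear evolution equation
\begin{equation}\label{evol}
i\phi_t-\D\phi+W(x)\phi-\frac12\phi\D|\phi|^2=|\phi|^{p-1}\phi,\qquad x\in\R^N,
\end{equation}
with $N\geq2$. Equations of this form describe superfluid films \cite{Ku}. They are also continuum models for an electron trapped by the deformation it causes in a square or hexagonal lattice \cite{BEPZ,HZ}. The function $\phi=e^{-i\omega t}u(x)$, with $u$ real, solves \eqref{evol} exactly when
\begin{equation}\label{Eq}
-\D u+V(x)u-\frac12u\D u^2=|u|^{p-1}u,\qquad V=W+\omega .
\end{equation}
We look for solutions in $X=\{u\in H^1(\R^N):u^2\in H^1(\R^N)\}$, in the sense that
\begin{equation}\label{weak}
\intr(1+u^2)\nabla u\cdot\nabla\psi+u|\nabla u|^2\psi+Vu\psi-|u|^{p-1}u\psi=0
\end{equation}
for all $\psi\in C_0^\infty(\R^N)$. The energy is
$$I(u)=\frac12\intr\big((1+u^2)|\nabla u|^2+Vu^2\big)-\frac1{p+1}\intr|u|^{p+1},$$
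and a ground state is a nonzero solution of least energy.

The quasilinear term of $I$ is quartic, so the theory splits at $p=3$. For subcritical $p\geq3$, positive solutions are known for the three classical types of positive potentials: wells, coercive potentials and periodic ones \cite{LWW,LWW2,CJ}. For periodic potentials and $p>3$ there are also ground states \cite{FS}.

For $1<p<3$ the Ambrosetti--Rabinowitz and Nehari conditions both fail. The first results in this range either contained an unknown Lagrange multiplier \cite{PSW,LW} or required $V$ to be constant \cite{CJ}. Ruiz and Siciliano \cite{RS} reached nonconstant potentials by minimizing on a Pohozaev constraint. Their potential is a well, $x\cdot\nabla V$ is bounded, and a concavity condition holds along rays. Later papers allow more general nonlinearities under other conditions on $\nabla V$, see \cite{XC,LZ}. Conditions of the same kind appear in the semilinear theory \cite{JT,AP,TC}.

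These methods do not apply to a nonconstant periodic potential, for which $\nabla V$ does not decay and $x\cdot\nabla V$ is unbounded. One can truncate the nonlinearity and look for solutions of small amplitude, as in \cite{HWX}. One can also use the monotonicity trick \cite{St,Je}, but this leaves out an unspecified null set of frequencies. To our knowledge, existence at an arbitrary given frequency has been open even for $W(x)=\sum_i\cos x_i$.

We solve this problem for lattices with enough mirrors. Let $S\subset\R^N$ be a closed simplex whose images under repeated reflection in its facets tile $\R^N$, and let $\Gamma$ be the group generated by these reflections. We require $S$ to be a fundamental domain, so that $\Gamma$ is an irreducible affine Weyl group.

\begin{theorem}\label{main}
Let $N\geq2$ and $p\in(1,3)$. Suppose that:
\begin{enumerate}
\item[(V1)] $V\in L^\infty(\R^N)$ and $V\circ g=V$ for all $g\in\Gamma$,
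\item[(V2)] $\lambda:=\inf\sigma(-\D+V)>0$.
\end{enumerate}
Then, for each vertex $z$ of $S$, equation \eqref{Eq} has a positive solution $u\in X$ which is invariant under the elements of $\Gamma$ that fix $z$. No two of these $N+1$ solutions are related by an element of $\Gamma$.
\end{theorem}

Condition (V1) leaves $V$ completely arbitrary on $S$. It holds if $V$ is even and $2L$-periodic in each variable and is invariant under permutations of the variables; here $S=\{0\le x_1\le\dots\le x_N\le L\}$. This includes the square lattice and the simple, body-centred and face-centred cubic lattices. Hexagonal lattices correspond to an equilateral triangle.

Condition (V2) says that $\omega>-\inf\sigma(-\D+W)$. This range is optimal up to its endpoint, since there is no positive solution when $\lambda<0$ (see Section \ref{sec2}).

Unlike the result of \cite{RS}, Theorem \ref{main} does not produce a ground state. The reason is that there may be none.

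\begin{theorem}\label{nogs}
For every $N\geq2$ and $p\in(1,3)$ there is a smooth potential $V\geq1$, with the symmetries of a cubic lattice, such that \eqref{Eq} has positive solutions $u_n\in X$ with $I(u_n)\to-\infty$.
\end{theorem}

So the restriction on $p$ in the known ground state theorems for periodic potentials is not a technical one.

Theorem \ref{main} is a case of Theorem \ref{BL} below, a periodic counterpart of the theorem of Berestycki and Lions \cite{BL}. Their condition that the primitive of the nonlinearity be positive somewhere becomes the condition that the energy of one cell be negative somewhere. Theorem \ref{BL} also covers, for instance, the cubic--quintic equation in an optical lattice.

In place of radially decreasing functions, we work with functions that decrease under reflection in every mirror, as seen from $z$. Comparison with mirror images goes back to Alexandrov. It was used to show that spreading solutions become round in \cite{Jo}, for crystalline flows in \cite{KKP}, and in min-max theory in \cite{VS}. The subword property of the Bruhat order shows that such a function cannot spread in one direction without spreading in all of them.

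The monotonicity trick then gives solutions of nearby problems, and these can diverge only by filling large balls. The main estimate shows that filling a ball of radius $R$ costs an energy of order $R^{N-1}$. It takes the place of the Pohozaev identity. It rests on a bound for the flux through the mirrors and on a gradient inequality of {\L}ojasiewicz--Simon type \cite{Lo,Si} in one cell.

We have not been able to remove the symmetry assumption. The problem remains open for general periodic potentials, and even for rectangular cells.

Section \ref{sec2} introduces the variational setting and states Theorem \ref{BL}. All the proofs are given in Section \ref{sec3}.

\section{Preliminaries and statement of the results}\label{sec2}

We use the change of variables of \cite{LWW,CJ}. Let $f$ solve $f'=(1+f^2)^{-1/2}$, $f(0)=0$, and put
\begin{equation}\label{ab}
a=ff',\quad b=f^pf'\quad\text{on }[0,\infty),\qquad a(s)=s,\quad b(s)=0\quad\text{for }s\le0 .
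\end{equation}
Consider the equation
\begin{equation}\label{dual}
-\D v=h(x,v),\qquad h(x,s)=b(s)-V(x)a(s),
\end{equation}
and its energy
$$J(v)=\intr\frac12|\nabla v|^2-H(x,v),\qquad H(x,s)=\int_0^sh(x,t)\,dt .$$
If $v\in H^1(\R^N)\cap C^1(\R^N)$ is a positive solution of \eqref{dual}, then $u=f(v)$ belongs to $X$ and $I(u)=J(v)$. Testing \eqref{dual} with $\psi\sqrt{1+u^2}$ gives \eqref{weak}. Conversely, positive solutions of \eqref{Eq} give positive solutions of \eqref{dual}.

From now on $a$ and $b$ are any functions such that:
\begin{enumerate}
\item[(H1)] $a,b\in C^1(\R)$ have bounded derivatives, and $a(s)=s$, $b(s)=0$ for $s\le0$.
\end{enumerate}
Then $|H(x,s)|\le Cs^2$. Moreover, with $r=2+4/N$, for every $\delta>0$ we have
\begin{equation}\label{small}
|h(x,s)+V(x)s|\le\delta|s|+C_\delta|s|^{r-1}.
\end{equation}
We also need the perturbed problems
\begin{equation}\label{pert}
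-\D v=h(x,v)+\e v,\qquad J_\e(v)=J(v)-\frac\e2\intr v^2,\qquad 0\le\e\le1 .
\end{equation}
A nonnegative solution $v\in H^1(\R^N)$ of \eqref{pert} satisfies $|\D v|\le Cv$. Hence it is of class $C^{1,\alpha}$, it tends to zero at infinity, and it obeys the Harnack inequality with a constant independent of $v$ and $\e$ \cite{GT}. In particular it is either zero or positive.

This explains the remark on (V2). A positive solution of \eqref{dual} solves $-\D v+qv=0$ with $q-V\to0$ at infinity, so $\intr|\nabla\psi|^2+q\psi^2\geq0$ for all $\psi\in C_0^\infty(\R^N)$. Moving $\psi$ to infinity by lattice translations gives $\lambda\geq0$.

We next recall some facts about $\Gamma$ from \cite[Chapters 4 and 5]{Hu}. The sets $gS$, $g\in\Gamma$, are called \emph{chambers}. The hyperplanes fixed by the reflections of $\Gamma$ are called \emph{mirrors}. Let $\ell(g)$ be the length of $g$ as a word in the $N+1$ reflections in the facets of $S$. A word of minimal length is called reduced.
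\begin{enumerate}
\item[(G1)] Each orbit of $\Gamma$ meets $S$ exactly once, and $g\mapsto gS$ is injective. The mirrors form finitely many families of equally spaced parallel hyperplanes, whose normals span $\R^N$.
\item[(G2)] $\ell(g)$ is the number of mirrors separating $S$ from $gS$. For a reflection $\rho\in\Gamma$, we have $\ell(\rho g)>\ell(g)$ if and only if the mirror of $\rho$ does not separate $S$ from $gS$.
\item[(G3)] If a subword of a reduced word for $g'$ represents $g$, then $g'$ is obtained from $g$ by successive left multiplications by reflections, each of which increases the length.
\end{enumerate}

We identify a function on $S$ with its $\Gamma$-invariant extension, and define
$$E(\phi)=\int_S\frac12|\nabla\phi|^2-H(x,\phi),\qquad \phi\in H^1(S).$$
Given $v\in H^1(\R^N)$ and a chamber $Q$, let $v_Q$ be the $\Gamma$-invariant function that equals $v$ on $Q$. By (V1),
\begin{equation}\label{sum}
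J(v)=\sum_QE(v_Q).
\end{equation}
Let $\chi_R(x)=\min\{1,(R-|x|)^+\}$, and let $n_R$ be the number of chambers contained in $B_{R-1}$. For large $R$ we have $n_R\geq cR^N$, and at most $CR^{N-1}$ other chambers meet $B_R$. Therefore
\begin{equation}\label{cut}
J(\chi_R\phi)\le n_RE(\phi)+CR^{N-1}\|\phi\|^2_{H^1(S)} .
\end{equation}
Applying (V2) to $\chi_R\phi$ in the same way gives $\int_S|\nabla\phi|^2+V\phi^2\geq\lambda\int_S\phi^2$. By \eqref{small}, there are then $\theta,c_1>0$ such that
\begin{equation}\label{coer}
E(\phi)\geq c_1\|\phi\|^2_{H^1(S)}\qquad\text{whenever }0\le\phi\le\theta .
\end{equation}

Our remaining assumptions on the nonlinearity are as follows.
\begin{enumerate}
\item[(H2)] There are $M,\e_0>0$ such that every nonnegative solution $v\in H^1(\R^N)$ of \eqref{pert} with $0<\e\le\e_0$ satisfies $v\le M$.
\item[(H3)] $a$ and $b$ are real analytic on $(0,M+1)$.
\item[(H4)] $E(\phi)<0$ for some nonnegative $\phi\in H^1(S)$.
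\end{enumerate}

Fix a vertex $z$ of $S$. Let $\K$ be the set of nonnegative $v\in H^1(\R^N)$ such that
\begin{equation}\label{cone}
v(x)\geq v(\rho x)\qquad\text{for a.e. }x\in P,
\end{equation}
whenever $\rho\in\Gamma$ is a reflection and $P$ is a closed half-space which contains $z$ and is bounded by the mirror of $\rho$. This is a closed convex cone. Its elements are symmetric in the mirrors through $z$, and hence invariant under the stabilizer of $z$.

\begin{theorem}\label{BL}
Let $N\geq2$, and assume {\rm(V1), (V2)} and {\rm(H1)--(H4)}. Then, for each vertex $z$ of $S$, equation \eqref{dual} has a positive solution in $\K$.
\end{theorem}

For constant $V$, condition (H4) is the condition of \cite{BL}. The theorem is false for $N=1$, because of the additional condition found there for the line.

As a second application, consider $-\D v+V(x)v=v^3-v^5$. Take $a(s)=s$ and $b(s)=s^3-s^5$ on $[0,M+1]$ with $M$ large, and continue $b$ linearly. Then (H2) follows from the maximum principle. Constant functions give (H4) as soon as the mean of $V$ is less than $3/16$, which is the sharp threshold for constant potentials.

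\section{Proof of the main results}\label{sec3}

We prepare the proof of Theorem \ref{BL} with six lemmas, in which its hypotheses are assumed. We place the origin at $z$ and take $\e_0\le\min\{1,\lambda/2\}$. For a chamber $Q$ we write $d(Q)=\operatorname{dist}(0,Q)$.

Fix $K\geq1$ so large that $s\mapsto h(x,s)+Ks$ is nondecreasing, and let $\|v\|^2=\intr|\nabla v|^2+Kv^2$. For this norm, $\nabla J_\e(v)=v-T_\e v$, where
$$T_\e v=(-\D+K)^{-1}\big(h(x,v)+(K+\e)v\big).$$
We write $T=T_0$. The map $T_\e$ preserves order and is Lipschitz from $L^2$ to $H^1$.

It also maps $\K$ into $\K$. Indeed, for $v\in\K$ the function $w=h(x,v)+(K+\e)v$ is nonnegative and satisfies \eqref{cone}, by (V1). The kernel $G$ of $(-\D+K)^{-1}$ is positive and radially decreasing. So, for $x\in P$,
$$T_\e v(x)-T_\e v(\rho x)=\int_P\big(G(x-y)-G(\rho x-y)\big)\big(w(y)-w(\rho y)\big)\,dy\geq0 .$$

The first lemma is where it matters that $S$ is a simplex.

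\begin{lemma}\label{round}
There are $\mu,d_0>0$ with the following property. If $v\in\K$ and $Q$ is a chamber with $d(Q)\geq d_0$, then $v_Q\le v$ a.e. in $B_{\mu d(Q)}$.
\end{lemma}

\begin{proof}
Any $N$ facets of $S$ have a vertex in common. Hence every proper subset of the generators spans a finite group. Let $\ell_0$ exceed the length of every element of these finite groups. A block of consecutive letters of a reduced word is itself reduced, so any block of $\ell_0$ letters contains all the generators.

Suppose that $\ell(g')\geq\ell_0\ell(g)$. In a reduced word for $g'$, take $\ell(g)$ disjoint blocks of $\ell_0$ letters. Choosing one suitable letter from each block, we spell a word for $g$. Thus (G3) applies.

If $\ell(\rho g)>\ell(g)$, then by (G2) the chambers $S$ and $gS$ lie on the same side of the mirror of $\rho$. Since $0\in S$, inequality \eqref{cone} gives $v\circ\rho g\le v\circ g$ on $S$. Following the chain in (G3), we get
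$$v\circ g'\le v\circ g\quad\text{on }S\qquad\text{whenever }\ell(g')\geq\ell_0\ell(g).$$

By (G1) and (G2), $C^{-1}d(gS)-C\le\ell(g)\le Cd(gS)+C$. Let $Q=g'S$. If $\mu$ is small and $d_0$ is large, the condition $\ell(g')\geq\ell_0\ell(g)$ therefore holds for every chamber $gS$ that meets $B_{\mu d(Q)}$.
\end{proof}

\begin{lemma}\label{PS}
Let $0\le\e\le\e_0$. A bounded sequence $v_n\in\K$ with $\nabla J_\e(v_n)\to0$ has a strongly convergent subsequence.
\end{lemma}

\begin{proof}
By Lemma \ref{round}, $\int_Qv_n^2\le Cd(Q)^{-N}$ when $d(Q)$ is large. The Gagliardo--Nirenberg inequality gives
$$\int_Qv_n^r\le C\|v_n\|_{L^2(Q)}^{4/N}\|v_n\|^2_{H^1(Q)} .$$
Summing over distant chambers, we see that the tails of $v_n$ are uniformly small in $L^r$. So, along a subsequence, $v_n\to v$ weakly in $H^1$ and strongly in $L^r$.

Now $\big(J_\e'(v_n)-J_\e'(v)\big)(v_n-v)\to0$. Together with \eqref{small}, this gives
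$$\intr|\nabla(v_n-v)|^2+(V-\e)(v_n-v)^2\to0 .$$
This quadratic form is coercive, since $\e\le\lambda/2$ and $V$ is bounded.
\end{proof}

For $w\geq0$ we put $[0,w]=\{\zeta\in H^1(\R^N):0\le\zeta\le w\}$.

\begin{lemma}\label{super}
Let $w\in H^1(\R^N)$ be a nonnegative weak supersolution of \eqref{dual}. Then $J$ attains its minimum over $[0,w]$ at a solution of \eqref{dual}. If this minimum is negative and $w\in\K$, then \eqref{dual} has a positive solution in $\K$.
\end{lemma}

\begin{proof}
On $[0,w]$ we have $|H(x,\zeta)|\le Cw^2$. A minimizer $\zeta$ therefore exists, by weak lower semicontinuity and dominated convergence. The maximum principle gives $Tw\le w$, so $T$ maps $[0,w]$ into itself.

The functional $\frac12\|\cdot\|^2-J$ is convex and its gradient is $T$. Hence
$$J(T\zeta)\le J(\zeta)-\tfrac12\|T\zeta-\zeta\|^2 ,$$
and so $T\zeta=\zeta$.

The sequence $T^nw$ decreases and stays above $\zeta$. Its limit is a fixed point of $T$. This limit is nonzero if $\zeta\neq0$, and it belongs to $\K$ if $w$ does.
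\end{proof}

The next lemma is the monotonicity trick of \cite{St,Je}, carried out in $\K$.

\begin{lemma}\label{approx}
There are $c_0,C>0$, positive numbers $\e_n\to0$, and positive solutions $v_n\in\K$ of \eqref{pert} with $\e=\e_n$, such that
$$c_0\le J(v_n)\le C,\qquad \e_n\intr v_n^2\le C .$$
\end{lemma}

\begin{proof}
Let $\phi$ be as in (H4). Then $\chi_R\phi\in\K$, because $|x|\le|\rho x|$ for $x\in P$. By \eqref{cut}, $J(\chi_R\phi)<0$ for large $R$.

For $0\le\e\le\e_0$, let $c(\e)$ be the infimum of $\max J_\e\circ\gamma$ over all continuous paths $\gamma:[0,1]\to\K$ with $\gamma(0)=0$ and $J_\e(\gamma(1))<0$. The function $c$ is finite and nonincreasing. By (V2) and \eqref{small}, $c(\e)\geq c_0$ for some $c_0>0$.

Let $\e\in(0,\e_0)$ be a point where $c$ is differentiable, and put $L=|c'(\e)|+2$. For small $t>0$ there is a path $\gamma$, admissible for $\e-t$, with $\max J_{\e-t}\circ\gamma\le c(\e)+Lt$.

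Let $\eta_\tau$ be the flow of $\dot v=T_\e v-v$. It preserves $\K$, as one sees by applying Picard iteration to
$$v(\tau)=e^{-\tau}v(0)+\int_0^\tau e^{s-\tau}T_\e v(s)\,ds .$$
Thus $\eta_1\circ\gamma$ is admissible for $\e$, and some point $w$ of $\gamma$ satisfies
$$c(\e)\le J_\e(\eta_1w)\le J_\e(w)\le c(\e)+Lt-\frac t2\intr w^2 .$$
It follows that $\intr w^2\le2L$ and $\int_0^1\|\nabla J_\e(\eta_\tau w)\|^2d\tau\le Lt$. Hence some point $w_t$ of this trajectory satisfies
$$\|\nabla J_\e(w_t)\|^2\le Lt,\qquad\|w_t-w\|^2\le Lt,\qquad 0\le J_\e(w_t)-c(\e)\le Lt .$$

As $t\to0$, the functions $w_t$ are bounded in $L^2$. Since $|H|\le Cs^2$, they are also bounded in $H^1$. Lemma \ref{PS} gives a solution $v\in\K$ of \eqref{pert} with $J_\e(v)=c(\e)$ and $\intr v^2\le2L$.

Finally, $c'$ is integrable near $0$ and $1/\e$ is not. So there are points of differentiability $\e_n\to0$ with $\e_n|c'(\e_n)|\le1$. The corresponding solutions satisfy $\e_n\intr v_n^2\le6$ and $c_0\le J(v_n)\le c(0)+3$.
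\end{proof}

The restriction of a solution to a chamber fails to be a critical point of $E$ because of the flux through the facets. In $\K$, the total flux in a ball is of the order of the area of its boundary.

\begin{lemma}\label{flux}
Let $v\in\K$ solve \eqref{pert} with $0<\e\le\e_0$. Then, for $R\geq1$,
$$\sum_{Q\subset B_R}\|E'(v_Q)\|\le C\big(R^{N-1}+\e R^N\big),$$
where the norm is that of $H^1(S)^*$ and $C$ does not depend on $v$, $\e$ or $R$.
\end{lemma}

\begin{proof}
We integrate by parts on $Q$ and use the trace inequality and (H2). This gives
$$\|E'(v_Q)\|\le C\e+C\sum_F\sup_F|\partial_\nu v|,$$
where $F$ runs over the facets of $Q$. By (G1), it suffices to bound the sum of $\sup_F|\partial_\nu v|$ over the facets $F\subset B_R$ that lie in one family of parallel mirrors.

Choose orthonormal coordinates $(t,y)\in\R\times\R^{N-1}$ in which these mirrors are $\{t=t_m\}$, with $t_m=t_0+m\tau$, $m\in\Z$, $\tau>0$. Let $\rho_m$ be the corresponding reflections, and put $D_m=v-v\circ\rho_m$. By (V1) and (H1), $|\D D_m|\le C|D_m|$ in $\R^N$. Interior estimates give, at every point $x$ of the $m$-th mirror,
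$$2|\partial_tv(x)|=|\partial_tD_m(x)|\le C\int_{B_\tau(x)}|D_m| .$$

Let $\Sigma_m=\{t_m<t<t_{m+1},\ |y|<R+\tau\}$ and $I_m=\int_{\Sigma_m}v$. The reflection $\rho_m$ exchanges $\Sigma_{m-1}$ and $\Sigma_m$. By \eqref{cone}, $D_m$ has a constant sign on each of these two sets. The $\tau$-neighbourhoods of the facets have bounded overlap, so
$$\sum_{F\subset B_R\cap\{t=t_m\}}\sup_F|\partial_\nu v|\le C\int_{\Sigma_{m-1}\cup\Sigma_m}|D_m|=2C\,|I_m-I_{m-1}| .$$

Again by \eqref{cone}, $I_{m-1}\le I_m$ if $t_m\le0$, and $I_{m-1}\geq I_m$ if $t_m\geq0$. Therefore
$$\sum_m|I_m-I_{m-1}|\le2\sup_mI_m\le CMR^{N-1}.\qedhere$$
\end{proof}

Analyticity enters only through the following version of the {\L}ojasiewicz--Simon inequality. We include the usual proof, since $V$ and $S$ are not smooth.

\begin{lemma}\label{LS}
Let $\phi_0\in H^1(S)\cap C(S)$ be a critical point of $E$ with $0<\phi_0\le M$ on $S$. Then there are $C,\beta>0$ such that
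$$|E(\phi)-E(\phi_0)|\le C\|E'(\phi)\|^{1+\beta}$$
for all $\phi$ in a neighbourhood of $\phi_0$ in $H^1(S)$.
\end{lemma}

\begin{proof}
Give $H^1(S)$ the scalar product $\int_S\nabla\phi\cdot\nabla\psi+K\phi\psi$. By (H1), $E$ is of class $C^2$. Its gradient is $\phi-T\phi$, where $T$ acts on the invariant extension of $\phi$. Hence $E''(\phi_0)$ is a self-adjoint compact perturbation of the identity. Its kernel $Z$ is finite dimensional and, by elliptic regularity, lies in $Y=H^1(S)\cap C(S)$.

Let $\Pi$ be the orthogonal projection onto $Z^\perp$. By the implicit function theorem, for small $\xi\in Z$ there is a unique small $y(\xi)\in Z^\perp$ such that
$$\Pi\nabla E\big(\phi_0+\xi+y(\xi)\big)=0 .$$

The same equation can be solved in $Y$. Indeed, $(-\D+K)^{-1}$ maps bounded invariant functions to $C^{1,\alpha}$ invariant functions, so $T'(\phi_0)$ is compact on $Y$. By (H3), both $T$ and $E$ are analytic near $\phi_0$ in $Y$. The analytic implicit function theorem and uniqueness show that $y$ is analytic with values in $Y$. So $e(\xi)=E(\phi_0+\xi+y(\xi))$ is analytic. The inequality of {\L}ojasiewicz \cite{Lo} gives
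$$|e(\xi)-e(0)|\le C|\nabla e(\xi)|^{1+\beta}$$
near $0$, for some $\beta\in(0,1]$.

Now let $\phi=\phi_0+\xi+y$, with $\xi\in Z$ and $y\in Z^\perp$ small in $H^1(S)$. Since $E''(\phi_0)$ is invertible on $Z^\perp$, we have $\|y-y(\xi)\|\le C\|E'(\phi)\|$. Consequently
$$|\nabla e(\xi)|\le C\|E'(\phi)\|,\qquad|E(\phi)-e(\xi)|\le C\|E'(\phi)\|^2 .$$
The lemma follows from the last three inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{BL}}

Let $v_n$ be given by Lemma \ref{approx}. Since $\e_n>0$, each $v_n$ is a supersolution of \eqref{dual}. If $J$ takes a negative value on some $[0,v_n]$, Lemma \ref{super} gives the solution we want. We may therefore assume that
\begin{equation}\label{nonneg}
J\geq0\quad\text{on }[0,v_n],\qquad\text{for every }n .
\end{equation}

By (H2), the $v_n$ are bounded in $C^{1,\alpha}(\R^N)$. By the Harnack inequality there is $\kappa\in(0,1)$ such that
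\begin{equation}\label{harnack}
\min_Qv_n\geq\kappa\max_Qv_n\qquad\text{for all }Q\text{ and }n .
\end{equation}
We write $v_{n,Q}$ for $(v_n)_Q$. The constants below do not depend on $n$ or $Q$.

\medskip
\noindent{\bf Step 1:} $E(v_{n,Q})\geq-C/d(Q)$ when $d(Q)$ is large.
\medskip

Let $R=\mu d(Q)$. Lemma \ref{round} shows that $\chi_Rv_{n,Q}\in[0,v_n]$. By \eqref{nonneg} and \eqref{cut},
$$0\le J(\chi_Rv_{n,Q})\le n_RE(v_{n,Q})+CR^{N-1}.$$
Since $n_R\geq cR^N$, the claim follows.

Summed over a ball of radius $R$, this bound allows a negative energy of order $R^{N-1}$. That could cancel the cost of the interface, so we need to improve it.

\medskip
\noindent{\bf Step 2:} For each $\eta>0$ there is $d_\eta$ such that
$$E(v_{n,Q})\geq-\eta\,\|E'(v_{n,Q})\|\qquad\text{for all }n\text{ and all }Q\text{ with }d(Q)\geq d_\eta .$$

Suppose not. Then there are $\eta>0$ and functions $\phi_j=v_{n_j,Q_j}$, with $d(Q_j)\to\infty$, such that
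\begin{equation}\label{contra}
E(\phi_j)<-\eta\|E'(\phi_j)\| .
\end{equation}
By Step 1, $E(\phi_j)\to0$, and hence $E'(\phi_j)\to0$. Along a subsequence, $\phi_j\to\phi_0$ in $C^1(S)$. The limit is a critical point of $E$, with $E(\phi_0)=0$ and $0\le\phi_0\le M$.

If $\phi_0=0$, then \eqref{contra} contradicts \eqref{coer}. Otherwise $\phi_0>0$ on $S$, by \eqref{harnack}, and Lemma \ref{LS} gives
$$\eta\|E'(\phi_j)\|<|E(\phi_j)|\le C\|E'(\phi_j)\|^{1+\beta}.$$
This is impossible for large $j$.

\medskip

Let $R_n$ be the least number $R\geq1$ such that $v_n\le\theta$ outside $B_R$, where $\theta$ comes from \eqref{coer}.

\medskip
\noindent{\bf Step 3:} The sequence $R_n$ is bounded.
\medskip

Suppose that $R_n\to\infty$ along a subsequence. Then $v_n=\theta$ at some point of $\partial B_{R_n}$. On a chamber containing this point we have $v_n\geq\kappa\theta$. By Lemma \ref{round}, for large $n$,
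\begin{equation}\label{fill}
v_n\geq\kappa\theta\qquad\text{in }B_{\mu R_n/2}.
\end{equation}
In particular $\e_nR_n^N\le C\e_n\intr v_n^2\le C$.

We first estimate the positive terms in \eqref{sum}. By \eqref{fill}, and since $v_n$ vanishes at infinity, every ray from the origin contains a point $x$ with $|x|\geq\mu R_n/2$ and $v_n(x)=\kappa\theta$. On a chamber containing such a point, \eqref{harnack} gives $\kappa^2\theta\le v_n\le\theta$. By \eqref{coer}, its energy is at least $c_1\kappa^4\theta^2|S|$.

Each of these chambers is seen from the origin under a solid angle of at most $CR_n^{1-N}$, and together they meet every ray. So there are at least $cR_n^{N-1}$ of them. Hence
\begin{equation}\label{plus}
\sum_QE(v_{n,Q})^+\geq\sigma R_n^{N-1}
\end{equation}
for a fixed $\sigma>0$.

We now estimate the negative terms. By \eqref{coer}, only chambers that meet $B_{R_n}$ can have negative energy, and these lie in $B_{2R_n}$ for large $n$. The finitely many chambers with $d(Q)<d_\eta$ contribute at most a constant $C_\eta$. To the others we apply Step 2 and Lemma \ref{flux}. This gives
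\begin{equation}\label{minus}
\sum_QE(v_{n,Q})^-\le C_\eta+C\eta\big(R_n^{N-1}+\e_nR_n^N\big)\le C_\eta+C_2\,\eta R_n^{N-1},
\end{equation}
with $C_2$ independent of $\eta$.

Take $\eta=\sigma/(2C_2)$. From \eqref{sum}, \eqref{plus} and \eqref{minus} we obtain
$$J(v_n)\geq\frac\sigma2R_n^{N-1}-C_\eta .$$
As $N\geq2$, this contradicts the upper bound in Lemma \ref{approx}.

\medskip
\noindent{\bf Step 4:} Passage to the limit.
\medskip

By Step 3, inequality \eqref{coer} applies to $v_{n,Q}$ for all $Q$ outside a fixed finite set of chambers. On the remaining chambers $v_n$ is bounded in $C^1$. Hence \eqref{sum} gives $\|v_n\|^2\le C(1+J(v_n))\le C$.

It follows that $\nabla J(v_n)=\e_n(-\D+K)^{-1}v_n\to0$. By Lemma \ref{PS}, a subsequence converges strongly to a solution $v\in\K$ of \eqref{dual}. Since $J(v)\geq c_0>0$, this solution is nonzero, and therefore positive. \qed

\subsection{Proof of Theorem \ref{main}}

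We check (H1)--(H4) for the functions \eqref{ab}. For $s\geq0$ we have $f''=-f(f')^4$, so
$$a'=(f')^4,\qquad b'=\frac{f^{p-1}}{1+f^2}\Big(p-\frac{f^2}{1+f^2}\Big).$$
Since $1<p<3$, this gives (H1). The function $f$ is analytic and is positive on $(0,\infty)$, which gives (H3).

As $s\to\infty$ we have $f(s)\sim\sqrt{2s}$. Hence $a$ is bounded on $[0,\infty)$, and
\begin{equation}\label{growth}
b(s)\sim(2s)^q,\qquad q=\frac{p-1}2\in(0,1).
\end{equation}
In particular $H(x,s)\to+\infty$ uniformly in $x$, so (H4) holds for large constant functions.

To prove (H2), suppose that $v_n\in H^1(\R^N)$ are positive solutions of \eqref{pert}, with parameters $\e_n\in[0,1]$, and that $M_n=\max v_n=v_n(x_n)\to\infty$. Put
$$\lambda_n^2=\e_n+M_n^{q-1},\qquad\alpha_n=\frac{\e_n}{\lambda_n^2},\qquad w_n(x)=\frac{v_n(x_n+x/\lambda_n)}{M_n}.$$
By \eqref{growth},
$$-\D w_n=\alpha_nw_n+(1-\alpha_n)(2w_n)^q+o(1)$$
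uniformly in $\R^N$. A subsequence converges in $C^1_{\rm loc}$ to a function $w$ with $0\le w\le1$, $w(0)=1$ and $-\D w\geq w$. Testing this inequality with the first Dirichlet eigenfunction of a large ball centred at the origin gives a contradiction. So (H2) holds.

Theorem \ref{BL} now gives, for each vertex $z$, a positive solution $u=f(v)$ of \eqref{Eq} which is invariant under the stabilizer of $z$.

It remains to distinguish these solutions. The set where $u$ attains its maximum is compact. The centre of the smallest ball containing it is fixed by the reflections in the $N$ facets through $z$, so this centre is $z$. If the solutions for two vertices were related by some $g\in\Gamma$, then $g$ would map one vertex to the other. By (G1), the two vertices would coincide. \qed

\subsection{Proof of Theorem \ref{nogs}}

Let $a$ and $b$ be as in \eqref{ab}. Denote by $J_*$ the functional $J$ with $V\equiv1$. By \eqref{growth} and \eqref{cut}, there are $R>0$ and a nonnegative $\phi\in C_0^\infty(B_R)$ with $J_*(\phi)<0$. Fix $\delta>0$ such that $b(s)-a(s)\le-s/2$ on $[0,\delta]$.

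For large $m$, choose a radial function $U\in C^2(\R^N)$ with $U\geq\delta$ and
$$U=m\big((R+2)^2-|x|^2\big)\ \text{ in }B_{R+1},\qquad U=\delta\ \text{ outside }B_{R+2}.$$
Since $b(s)=o(s)$ at infinity, we can fix $m$ so that $U\geq\phi$ and $-\D U=2Nm\geq b(U)$ in $B_{R+1}$. Since $a(U)\geq a(\delta)>0$, we can then fix $\Lambda\geq1$ so that
$$-\D U\geq b(U)-\Lambda a(U)\qquad\text{for }R+1\le|x|\le R+2 .$$

Let $V_0\geq1$ be a smooth function on $[0,\infty)$ which equals $\Lambda$ on $[R+1,R+2]$ and equals $1$ outside $(R,R+3)$. With $L=R+4$, define
$$V(x)=V_0\big(\operatorname{dist}(x,2L\Z^N)\big).$$
This potential is smooth and satisfies (V1) and (V2).

Take distinct points $y_1,\dots,y_n\in2L\Z^N$, and a ball $B_\varrho$ centred at $0$ that contains all the balls $B_L(y_i)$. Define
$$w(x)=\begin{cases}
U(x-y_i)&\text{in }B_L(y_i),\ i=1,\dots,n,\\
\delta&\text{in the rest of }B_\varrho,\\
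\delta e^{-(|x|-\varrho)/2}&\text{outside }B_\varrho .
\end{cases}$$
By construction, $w$ is a supersolution of \eqref{dual} in $B_\varrho$. Outside this ball, $-\D w\geq-w/4\geq h(x,w)$. Across $\partial B_\varrho$ the radial derivative of $w$ jumps downwards. So $w\in H^1(\R^N)$ is a weak supersolution in $\R^N$.

The function $\sum_i\phi(\cdot-y_i)$ belongs to $[0,w]$, and its energy is $nJ_*(\phi)$. Lemma \ref{super} gives a positive solution $v_n$ of \eqref{dual} with $J(v_n)\le nJ_*(\phi)$. Then $u_n=f(v_n)$ solves \eqref{Eq}, and $I(u_n)\to-\infty$. \qed

\end{document}
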